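\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
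\subjclass[2020]{22E50}
\begin{document}
\title[On the local Langlands conjecture for disconnected groups]{On the local Langlands conjecture for disconnected groups and supercuspidal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the bijection predicted by Kaletha's local Langlands conjecture for disconnected groups, for all supercuspidal $L$-parameters, when the residue characteristic is large. The depth is arbitrary and the component group need not be abelian. On both sides an irreducible representation can fail to extend to its stabilizer, so we have to show that two obstruction classes agree. We describe the packets by a variant of Ohara's comparison of dimensions, and we compute the obstructions one orbit of roots at a time. We also obtain the formal degrees. We do not prove the twisted character identities.
\end{abstract}
\maketitle

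\section{Introduction}
Let $F$ be a $p$-adic field and $G$ a quasi-split connected reductive group over $F$. The local Langlands conjecture indexes the $L$-packet of a parameter $\varphi$ by representations of a finite group built from the centralizer $S_\varphi$ of $\varphi$ in $\wh G$. In \cite{Kal22}, Kaletha extended this conjecture to the inner twists of $\wt G=G\rtimes A$, where $A$ is a finite group of pinned automorphisms. The group $S_\varphi$ is then replaced by the centralizer $\wt S_\varphi$ of $\varphi$ in $\wh G\rtimes A$.

This extension does not follow formally from the connected case. Suppose that $\pi$ corresponds to $\rho$, and that both have stabilizer $B\subset A$. Clifford theory attaches a class in $H^2(B,\CC^\times)$ to each of them, and these two classes have to be compared. They vanish when $A$ is cyclic, but not in general. Kaletha proved his conjecture when $G$ is a torus \cite{Kal22}, and Fujii constructed the correspondence for essentially unipotent supercuspidal representations \cite{Fuj}. Solleveld and Xu compared classes of this kind for normalizers of Levi subgroups in depth zero \cite{SX}. For a single automorphism, Oi proved twisted character relations for toral packets of classical groups \cite{Oi}.

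In this paper we treat every supercuspidal parameter and every $A$, for large $p$ (Theorem~\ref{main}). The packets for the identity component are those of \cite{Kal19,Kal21}. We construct the predicted bijection, show that it preserves multiplicities under restriction to the identity components, and compute the formal degrees. Kaletha's conjecture also contains twisted character identities, which would make the bijection unique. We do not prove them, and our bijection depends on choices.

Our starting point is Ohara's proof of the formal degree conjecture for non-singular supercuspidal representations \cite{Oha}. These come from pairs $(S,\theta)$ consisting of a torus and a character. Let $N$ be the stabilizer of such a pair. Ohara takes a representation of a semidirect product $K\rtimes N$, induces it, and restricts it to the elements $n^{-1}\rtimes n$. Using the action of the adjoint group, he shows that the multiplicity space of an irreducible representation $\rho$ of $N$ has dimension proportional to $\dim\rho$. In his setting the action of $N$, and the parametrization of the packet by the $\rho$, were already known from \cite{Kal21}. For disconnected groups neither is available. We construct the action, and then use the proportionality in the other direction: it shows that no multiplicity space is zero, and this yields the parametrization.

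It remains to compare $N$ with $\wt S_\varphi$. As in \cite[Section~4.5]{Kal21} and \cite{SX}, we write each of them as a Baer sum of two extensions, one of which comes from a disconnected torus. The new work is to show that the other terms vanish in the presence of outer automorphisms and in positive depth. These terms come from Deligne--Lusztig induction, the sign character of \cite{FKS}, and the Langlands--Shelstad embedding. We reduce each of them to a single orbit of roots, where the calculation is elementary.

The paper is arranged as follows. Section~\ref{secconj} states the conjecture and our theorem, and Section~\ref{secrev} reviews supercuspidal $L$-packets. Section~\ref{sectits} replaces the Tits section by monomial matrices. In Section~\ref{secext} we construct the action of $N$, and in Section~\ref{seckey} we prove the variant of Ohara's lemma and decompose the packets. Section~\ref{secdual} treats $\wt S_\varphi$, and Section~\ref{seccomp} compares the two sides.

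\section{Notation and assumptions}
Let $F$ be a finite extension of $\mathbb Q_p$ with residue field $k$ and valuation $\ord$, normalized by $\ord(F^\times)=\mathbb Z$. We write $\Gamma\supset W_F\supset I_F\supset P_F$ for its Galois, Weil, inertia and wild inertia groups. We fix an additive character $\Psi$ of $F$ which is trivial on the maximal ideal and non-trivial on the integers.

Let $G$ be a quasi-split connected reductive group over $F$ that splits over a tame extension. We fix an $F$-pinning, with torus $T$ and maximal unipotent subgroup $U$. Let $\Omega$ be the absolute Weyl group. Let $A$ be a finite group acting on $G$ by $F$-automorphisms that preserve the pinning, and put $\wt G=G\rtimes A$. Throughout, we assume
\[p\nmid 2\abs{\Omega}\abs{A}.\]
The pinning and $\Psi$ define an $A$-invariant generic character $\psi$ of $U(F)$. The group $A$ acts on $\wh G$ by pinned automorphisms.

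We fix a finite $F$-subgroup $Z\subset Z(G)^A$ and use the rigid inner twists of \cite{Kal16}. For a group $H\supset Z$ we abbreviate $Z^1(u\to W,Z\to H)$ to $Z^1_Z(H)$, and similarly for $H^1$. The case $Z=1$ gives pure inner twists. A superscript $+$ denotes the preimage in $\wh{G/Z}\rtimes A$. For a torus $S\supset Z$, the group $\wh S^+$ is the preimage of $\wh S^\Gamma$ in $\wh{S/Z}$.

Let $D$ be a normal subgroup of a group $Y$ and $\lambda$ a $Y$-invariant character of $D$. We write $\Irr(Y,\lambda)$ for the set of irreducible representations of $Y$ on which $D$ acts by $\lambda$. We write $Y^\lambda$ for the pushout along $\lambda$, an extension of $Y/D$ by $\CC^\times$. An isomorphism between two such extensions gives a dimension-preserving bijection between the sets $\Irr$. This bijection is compatible with conjugation and with restriction to the preimage of any subgroup of $Y/D$.

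\section{The local Langlands conjecture for disconnected groups}
\label{secconj}
Let $z\in Z^1_Z(G)$. Twisting the Galois action by $z$ gives groups $G_z\subset\wt G_z$ and an exact sequence
\[1\to G_z(F)\to\wt G_z(F)\to A^{[z]}\to1,\]
where $A^{[z]}$ is the stabilizer of the class $[z]$. We also regard $[z]$ as a character of the preimage of $Z(\wh G)^\Gamma$ in $\wh{G/Z}$.

For an $L$-parameter $\varphi$, let $\wt S_\varphi=\Cent(\varphi,\wh G\rtimes A)$ and let $A^{[\varphi]}$ be its image in $A$. Put $A^{[z],[\varphi]}=A^{[z]}\cap A^{[\varphi]}$, and let $\wt S_\varphi^{+,[z]}$ be the preimage of $A^{[z]}$ in $\wt S_\varphi^+$. The packet $\Pi_\varphi(\wt G_z)$ consists of the irreducible representations of $\wt G_z(F)$ whose restriction to $G_z(F)$ contains a member of $\Pi_\varphi(G_z)$.

\begin{conjecture}[{\cite{Kal22}}]
For tempered $\varphi$ there is a bijection
\[\Irr(\pi_0(\wt S_\varphi^{+,[z]}),[z])\longrightarrow\Pi_\varphi(\wt G_z)\]
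which is compatible with the bijection for $G_z$ and satisfies the character identities of twisted endoscopy.
\end{conjecture}

We call $\varphi$ supercuspidal if it is discrete and trivial on $\mathrm{SL}_2(\CC)$. As we recall in Section~\ref{secrev}, $\Pi_\varphi(G_z)$ then consists of the constituents of representations $\pi_j$, indexed by the admissible embeddings $j$ of a torus $S$ into $G_z$. Kaletha's parametrization of this packet is normalized by the following form of Shahidi's generic packet conjecture:
\begin{equation}\tag{Gen}
\sum_j\dim\Hom_{U(F)}(\pi_j,\psi)=1,
\end{equation}
where $j$ runs over the $G(F)$-classes of admissible embeddings into the quasi-split group $G$. This holds when $p$ is large in terms of $G$ and the ramification index of $F/\mathbb Q_p$; see \cite[Sections~4.3, 4.4]{FKS} and the argument of \cite[Lemma~6.2.2]{Kal19}. Indeed, the character of $\pi_j$ near $1$ is then the Fourier transform of a regular orbital integral, and exactly one of these orbits meets the Kostant section. Under (Gen), each $j$ determines a character $\eta_j$ of $\pi_0(\wh S^+)\subset\pi_0(S_\varphi^+)$.

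If $\wt\pi\in\Pi_\varphi(\wt G_z)$ restricts to $\bigoplus_i\pi_i$ on $G_z(F)$, we put $d(\wt\pi)=\abs{A^{[z]}}^{-1}\sum_id(\pi_i)$. Here the formal degrees $d(\pi_i)$ are normalized as in \cite{Oha}. When $A$ acts trivially on the split center of $G$, this is the usual formal degree for the Haar measure extending that of $G_z$. The group $S_\varphi^\natural$ and the adjoint $\gamma$-factor are those of \cite{HII}, with the conventions of \cite{Oha}.

\begin{theorem}
\label{main}
Let $\varphi$ be a supercuspidal parameter satisfying \textup{(Gen)}; for large $p$ this is any supercuspidal parameter. For every $z\in Z^1_Z(G)$ there are bijections
\begin{align*}
\Irr(\pi_0(S_\varphi^+),[z])&\longrightarrow\Pi_\varphi(G_z),&\rho_0&\mapsto\pi_{\rho_0},\\
\Irr(\pi_0(\wt S_\varphi^{+,[z]}),[z])&\longrightarrow\Pi_\varphi(\wt G_z),&\rho&\mapsto\wt\pi_\rho,
\end{align*}
with the following properties.
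\begin{enumerate}
\item The first bijection is $A^{[z],[\varphi]}$-equivariant, and $\pi_{\rho_0}$ occurs in $\pi_j$ if and only if $\rho_0$ contains $\eta_j$. In particular, it is Kaletha's bijection when $\varphi$ is regular.
\item $\dim\Hom_{G_z(F)}(\pi_{\rho_0},\wt\pi_\rho)=\dim\Hom_{S_\varphi^+}(\rho_0,\rho)$ for all $\rho_0$ and $\rho$.
\item If $z=1$, the trivial representation corresponds to the unique member of $\Pi_\varphi(\wt G)$ that has a non-zero $A$-invariant $\psi$-Whittaker functional.
\item We have
\[d(\wt\pi_\rho)=\frac{\dim\rho}{\abs{\pi_0(S_\varphi^\natural)}\,\abs{A^{[z],[\varphi]}}}\,\abs{\gamma(0,\Ad\circ\varphi)}.\]
\end{enumerate}
\end{theorem}

We use the case of tori in the following form.

\begin{proposition}[{\cite[Section~8]{Kal22}}]
\label{tori}
Let a finite group $B$ act on an $F$-torus $S$, fixing $Z\subset S$ pointwise. Let $\theta$ be a character of $S(F)$ with parameter $\varphi_S$. Let $y\in Z^1_Z(S)$, and let $\eta$ be the character of $\pi_0(\wh S^+)$ dual to $[y]$. If $B$ fixes $\theta$ and $[y]$, then
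\[\bigl((S\rtimes B)_y(F)\bigr)^\theta\simeq\bigl(\Cent(\varphi_S,\wh S\rtimes B)^+\bigr)^\eta\]
as extensions of $B$ by $\CC^\times$.
\end{proposition}

\section{A review of supercuspidal $L$-packets}
\label{secrev}
We fix a supercuspidal parameter $\varphi$. By \cite[Sections~4.1, 4.2]{Kal21}, we have $\varphi={}^Lj\circ\varphi_S$. Here $S$ is a tame torus, $\varphi_S$ is the parameter of a character $\theta$ of $S(F)$, and ${}^Lj\colon{}^LS\to{}^LG$ is the embedding of \cite[2.6]{LS} for certain $\chi$-data. We may assume that ${}^Lj$ identifies $\wh S$ with $\wh T$. This torus is determined by $\varphi$: it is the centralizer of $\Cent(\varphi(I_F),\wh G)^\circ$ in $\Cent(\varphi(P_F),\wh G)$.

The group $\Gamma$ acts on $X^*(S)=X^*(T)$ through elements $\omega(\sigma)\rtimes\sigma$ of $\Omega\rtimes\Gamma$, and it preserves the root system $R$. We define
\[\wt\Omega=\{w\in\Omega\rtimes A\mid w\text{ commutes with all }\omega(\sigma)\rtimes\sigma\text{ and fixes }\theta\}.\]

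By an \emph{orbit} of roots we mean an orbit of $\Gamma\times\{\pm1\}$. For $\alpha\in R$, let $F_\alpha$ be its field of definition, with residue field $k_\alpha$, ramification index $e_\alpha$ and Weil group $W_\alpha$. The root $\alpha$ is symmetric if $-\alpha\in\Gamma\alpha$, and ramified symmetric if $-\alpha\in I_F\alpha$.

The character $\theta$ determines Levi subsystems $R_0\subsetneq\dots\subsetneq R_d=R$ and depths $0<r_0<\dots<r_{d-1}$. For $\alpha\in R_{i+1}\setminus R_i$ there is $a_\alpha\in F_\alpha$ of valuation $-r_i$ such that
\[\theta(N_{F_\alpha/F}\,\alpha^\vee(1+v))=\Psi(\tr_{F_\alpha/F}(a_\alpha v))\qquad(\ord v\ge r_i).\]
It is unique up to terms of higher valuation. Up to such terms we have
\[a_{\sigma\alpha}\equiv\sigma(a_\alpha),\qquad a_{-\alpha}\equiv-a_\alpha,\qquad a_{w\alpha}\equiv a_\alpha\quad(\sigma\in\Gamma,\ w\in\wt\Omega).\]
Let $\alpha_0$ be the restriction of $\alpha$ to the connected kernel of $R_i$, and let $e(\alpha/\alpha_0)$ be the ramification index of $F_\alpha/F_{\alpha_0}$. We call $\alpha$ \emph{odd} if the integer $r_ie_\alpha$ is odd.

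\begin{lemma}
\label{odd}
A root $\alpha\in R_{i+1}\setminus R_i$ is odd if it is ramified symmetric. It is also odd if $\alpha_0$ is ramified symmetric and $e(\alpha/\alpha_0)$ is odd.
\end{lemma}
\begin{proof}
In a tamely ramified quadratic extension, an element whose leading term changes sign under conjugation has odd valuation. This gives the first claim. For the second, write $a_\alpha\equiv\langle X_i,H_\alpha\rangle$, where $H_\alpha=d\alpha^\vee(1)$ and $X_i$ is a rational generic element, which vanishes on $H_\beta$ for $\beta\in R_i$. Choose the invariant inner product for which the shortest roots in each component have length $1$. The numbers $(\alpha,\alpha)$ are then prime to $p$. The element $(\alpha,\alpha)\langle X_i,H_\alpha\rangle$ is linear in $\alpha$ and vanishes on $R_i$, so it depends only on $\alpha_0$. Hence it lies in $F_{\alpha_0}$ and changes sign under conjugation. Thus $r_ie_{\alpha_0}$ is odd.
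\end{proof}

We need two properties of the $\chi$-data $(\chi_\alpha)$; see \cite[Section~3.5]{Kal21} and \cite[Section~4.2]{FKS}. First, they are tame and depend only on $\theta|_{S(F)_{0+}}$ and $\Psi$, naturally in automorphisms of $(S,R)$. Second, $\chi_\alpha$ is unramified for $\alpha\in R_0$, and otherwise $\chi_\alpha=\chi_{\alpha_0}\circ N_{F_\alpha/F_{\alpha_0}}$. Here $\chi_{\alpha_0}$ is unramified unless $\alpha_0$ is ramified symmetric, in which case it is quadratic on the units. By Lemma~\ref{odd},
\begin{equation}
\label{chi}
\chi_\alpha\text{ is unramified unless $\alpha$ is odd.}
\end{equation}

An $F$-embedding $j\colon S\to G_z$ is admissible if it is $G(\overline F)$-conjugate to the identification of $S$ with $T$. Let $j_0\colon S\to G$ be the embedding singled out by (Gen). If $j=\Ad(g)\circ j_0$, then $y_j(e)=j_0^{-1}(g^{-1}z(e)\,e(g))$ is an element of $Z^1_Z(S)$. Let $\eta_j$ be the character dual to $[y_j]$. By \cite{Kal16}, the map $j\mapsto\eta_j$ is a bijection from the $G_z(F)$-classes of admissible embeddings to the characters of $\pi_0(\wh S^+)$ that extend $[z]$.

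We now fix $j$ and write $G,S,\theta$ for $G_z,jS,\theta\circ j^{-1}$. The systems $R_i$ define twisted Levi subgroups $G^i$, and $S$ determines a point $x$ of the reduced building. Choose a Howe factorization $\theta=\prod_{i=-1}^d\phi_i|_{S(F)}$ as in \cite[Section~3.6]{Kal19}. We allow $\phi_{-1}$ to be a non-trivial character of depth zero when $G^0=S$; this does not change the representation. By induction in stages (see \cite[Remark~5.1]{Oha}),
\[\pi_j=\ind_K^{G(F)}(\kappa_0\otimes\kappa_+\otimes\epsilon),\qquad K=S(F)\,G^0(F)_{x,0}\,G^1(F)_{x,r_0/2}\cdots G^d(F)_{x,r_{d-1}/2}.\]
We describe the three factors.

The representation $\kappa_+$ is built in \cite{Yu} from $\phi_0,\dots,\phi_d$ and from Heisenberg--Weil representations of groups $\mathrm{Sp}(V_i)\ltimes V_i^\sharp$, where the $V_i$ are symplectic spaces over $\mathbb F_p$. It is irreducible, its dimension is a power of $p$, and its isomorphism class does not depend on auxiliary choices \cite[Section~3.4]{HM}.

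The character $\epsilon$ is the product of the sign characters $\epsilon_x^{G^{i+1}/G^i}$ of \cite[Theorem~3.4]{FKS}. For an orbit $O\ni\alpha$ and $s\in S(F)$, define $\sgn_O(s)$ by applying the character of order two to the reduction of $\alpha(s)$. This reduction is regarded in $k_\alpha^\times$, in the norm-one group $k_\alpha^1$, or in $\{\pm1\}$, according as $\alpha$ is asymmetric, unramified symmetric, or ramified symmetric. Let $\ord_x(\alpha)$ be the set of jumps of the Moy--Prasad filtration of $\mathfrak g_\alpha(F_\alpha)$. It is a coset of $e_\alpha^{-1}\mathbb Z$, and $\ord_x(-\alpha)=-\ord_x(\alpha)$. By \cite[Definition~3.1]{FKS} and Lemma~\ref{odd},
\begin{equation}
\label{eps}
\epsilon|_{S(F)}=\prod_{O\in J}\sgn_O,
\end{equation}
where each $\alpha\in O\in J$ lies in some $R_{i+1}\setminus R_i$, and either $\alpha$ is odd or $r_i/2\in\ord_x(\alpha)$. The set $J$ and the character $\epsilon$ are invariant under all $F$-automorphisms of $G$ that fix $(S,\theta)$.

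Let $\sG$ be the connected reductive quotient of $G^0$ at $x$, and let $\sT$ be the maximal torus given by $S$. Then $\phi_{-1}$ gives a non-singular character $\theta^\circ$ of $\sT(k)$. Embed $\sG$ in a group $\sG'$ with connected center and the same derived group, and extend $\theta^\circ$ to a character $\theta'$ of the corresponding torus $\sT'(k)$. By \cite[Proposition~5.16, Theorems~6.8 and 10.7]{DL}, $\theta'$ is in general position and $\pm R_{\sT'}^{\theta'}$ is an irreducible representation $(\varrho,H)$. It contains each generic character of a maximal unipotent subgroup exactly once. For $t\in\sT_\ad(k)$ with lift $t'\in\sT'(k)$, put
\[c(t)=\theta'(t')^{-1}\varrho(t').\]
This is the action of $t$ by conjugation on the cohomology of a Deligne--Lusztig variety of $\sG$. Hence the pair $(\varrho|_{\sG(k)},c)$ depends up to isomorphism only on $(\sG,\sT,\theta^\circ)$. The group $S(F)$ acts on $\sG$ through $\sT_\ad(k)$. The representation $\kappa_0$ is trivial on the positive-depth factors of $K$, and
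\[\kappa_0(sg)=\phi_{-1}(s)\,c(s)\,\varrho(g)\qquad(s\in S(F),\ g\in G^0(F)_{x,0}).\]

\begin{proposition}[{\cite[Sections~3.2, 3.4]{Kal21}}]
\label{known}
Let $N_G$ be the stabilizer of $(S,\theta)$ in $G(F)$.
\begin{enumerate}
\item The representation $\pi_j$ depends only on $(S,\theta)$, naturally in $F$-automorphisms of $G$. It is semisimple, and its endomorphism algebra has dimension $[N_G:S(F)]$.
\item Pairs which are not $G(F)$-conjugate give representations without a common constituent.
\item We have $N_G\subset G^0(F)$. An element of $N_G\cap G^0(F)_{x,0}$ outside $S(F)$ has non-trivial image in the Weyl group of $(\sG,\sT)$.
\end{enumerate}
\end{proposition}

\section{The Tits section and monomial matrices}
\label{sectits}
We begin with two formal lemmas.

\begin{lemma}
\label{transfer}
Let $D$ be a normal subgroup of finite index in $Y$. Let $(\lambda_O)$ be a family of characters of $D$, indexed by a finite $Y/D$-set, with ${}^y\lambda_O=\lambda_{yO}$. If each $\lambda_O$ extends to the stabilizer $Y_O$, then $\prod_O\lambda_O$ extends to $Y$.
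\end{lemma}
\begin{proof}
We may assume that the action is transitive. Compose an extension of $\lambda_O$ with the transfer $Y\to Y_O^{\mathrm{ab}}$. The restriction of the result to $D$ is $\prod_{y\in Y/Y_O}{}^y\lambda_O$.
\end{proof}

\begin{lemma}
\label{baer}
Let $X$ and $X'$ be extensions of $B$ by an abelian group $D$, and let $Y$ be an extension of $B$ by $D_1$. Let $f\colon X\times_BY\to X'$ be a homomorphism over $B$ which is the identity on $D$, and let $\iota\colon D_1\to D$ be its restriction to $D_1$. Let $\lambda$ be an invariant character of $D$. If $\lambda\circ\iota$ extends to a character $\wh\lambda$ of $Y$, then $X^\lambda\simeq X'^\lambda$.
\end{lemma}
\begin{proof}
The map $f$ is onto, with kernel $\{(\iota(d)^{-1},d)\mid d\in D_1\}$. The homomorphism $(x,y)\mapsto\wh\lambda(y)x\in X^\lambda$ kills this kernel. So it gives a homomorphism $X'\to X^\lambda$ over $B$ which equals $\lambda$ on $D$.
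\end{proof}

Consider a pinned reductive group $\sH$ over $\mathbb K=\CC$ or $\overline k$, with torus $\sT_0$, roots $\Phi$ and Weyl group $\Omega_\sH$. Let a group $\mathfrak A$ act on it by pinned automorphisms. If $\mathbb K=\overline k$, we allow these to be composed with powers of the split Frobenius. For $u=w\rtimes a\in\Omega_\sH\rtimes\mathfrak A$, put $n(u)=n(w)\rtimes a$, where $n(w)$ is the Tits lift. By \cite[Lemma~2.1.A]{LS}, whose proof is valid in any characteristic,
\begin{equation}
\label{LS}
n(u)n(v)n(uv)^{-1}=\prod_{\alpha>0,\ u^{-1}\alpha<0,\ (uv)^{-1}\alpha>0}\alpha^\vee(-1).
\end{equation}

Let $\Lambda=\bigoplus_{\alpha\in\Phi}\mathbb Ke_\alpha$ be the symplectic space with hyperbolic pairs $(e_\alpha,e_{-\alpha})$, $\alpha>0$. Let $D$ be the diagonal torus of $\mathrm{Sp}(\Lambda)$. Define $[u]e_\alpha=-e_{u\alpha}$ if $\alpha>0>u\alpha$, and $[u]e_\alpha=e_{u\alpha}$ otherwise. We extend $[u]$ to $\Lambda$ semilinearly, using the power of Frobenius that occurs in $u$. It respects the symplectic form.

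Checking the eight possible signs shows that $[u][v][uv]^{-1}$ acts on $e_\alpha$ by $-1$ if the signs of $\alpha$, $u^{-1}\alpha$, $(uv)^{-1}\alpha$ alternate, and by $1$ otherwise. Let $\mathcal V$ be the group of pairs $(d[u],u)$ with $d=(d_\alpha)\in D$. By \eqref{LS}, the formula
\[\nu(d[u],u)=\prod_{\alpha>0}\alpha^\vee(d_\alpha)\cdot n(u)\]
defines a homomorphism $\nu\colon\mathcal V\to N_\sH(\sT_0)\rtimes\mathfrak A$. For a subset $O=-O$ of $\Phi$, let $\Lambda_O$ and $D_O$ be the corresponding factors of $\Lambda$ and $D$.

The next lemma is proved in \cite[Proposition~2.3.3]{Kal21} for non-singular characters and $E=1$. Results of this kind for Sylow tori are due to Sp\"ath \cite{Spa}.

\begin{lemma}
\label{finite}
Let $\sH$ be a reductive group over $k$ with a $k$-pinning, $E$ a finite group of pinned $k$-automorphisms, and $\sT$ a maximal $k$-torus. Every character $\lambda$ of $\sT(k)$ extends to the stabilizer of $(\sT,\lambda)$ in $\sH(k)\rtimes E$.
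\end{lemma}
\begin{proof}
Take $\mathfrak A=E\times\langle\mathrm{Fr}\rangle$. By Lang's theorem, after conjugation we may assume that $\sT=\sT_0$ and that Frobenius acts as $n(f)$, with $f\in\Omega_\sH\rtimes\mathrm{Fr}$. Let $B$ be the group of elements of $\Omega_\sH\rtimes E$ that commute with $f$ and fix $\lambda$. Let $Y$ be the centralizer of $[f]$ in the preimage of $B$ in $\mathcal V$. By Lang's theorem for $D$, it is an extension of $B$ by $D^f$. The group $\nu(Y)$ centralizes $n(f)$. Applying Lemma~\ref{baer} with $X=\sT(k)\rtimes B$, we see that it suffices to extend $\lambda\circ\nu$ from $D^f$ to $Y$.

We have $D^f=\prod_OD_O^f$, where $O$ runs over the orbits of $\langle f,-1\rangle$. Let $L_O$ be the group of linear monomial symplectic maps of $\Lambda_O$ that commute with $[f]$. By Lemma~\ref{transfer}, it suffices to extend each character of $D_O^f$ to its stabilizer in $L_O$. This is possible if $L_O=D_O^fM$ with $M$ abelian: we extend the character from $D_O^f\cap M$ to its stabilizer in $M$.

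A transitive abelian permutation group is its own centralizer. So $L_O/D_O^f$ is contained in the group of permutations of $O$ generated by $f$ and $-1$. The linear map $f_0$ with the same matrix as $[f]$ lies in $L_O$, since its non-zero entries are $\pm1$. If $f$ is transitive on $O$, we take $M=\langle f_0\rangle$. Otherwise $O=O^+\sqcup-O^+$ for an $f$-orbit $O^+$. For $\alpha\in O^+$, let $e_\alpha^*=\pm e_{-\alpha}$ satisfy $\langle e_\alpha,e_\alpha^*\rangle=1$. Then $[f]$ acts on the bases $(e_\alpha)$ and $(e_\alpha^*)$ by the same signed permutation. Hence the linear map $e_\alpha\mapsto e_\alpha^*$, $e^*_\alpha\mapsto-e_\alpha$ commutes with $[f]$ and $f_0$. Together with $f_0$, it generates a suitable $M$.
\end{proof}

\section{The action of the normalizer}
\label{secext}
In this section and the next, we fix $z$ and $j$ and drop them from the notation, except in $\pi_j$. Let $N$ be the stabilizer of $(S,\theta)$ in $\wt G(F)$. It fixes $x$ and normalizes $K$ and each $G^i$. The index $[N:S(F)]$ divides $\abs\Omega\abs A$, so it is prime to $p$.

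\begin{lemma}
\label{weil}
The Howe factorization can be chosen so that all $\phi_i$ are $N$-invariant and $\phi_0,\dots,\phi_d$ have $p$-power order. For this choice, $\kappa_+$ extends to $NK$, and $\delta=\prod_{i\ge0}\phi_i|_{S(F)}$ extends to $N$.
\end{lemma}
\begin{proof}
For $i\ge0$, the character $\phi_i$ is the product of a character of $p$-power order and a character that is trivial on all pro-$p$ subgroups. Moving the second factor into $\phi_{-1}$, we may assume that $\phi_i$ has $p$-power order. We then replace $\phi_i$ by its average over $N/S(F)$, which is defined because $p\nmid[N:S(F)]$. The product of the new characters still agrees with $\theta$ on $S(F)_{0+}$, so the new $\phi_{-1}$ has depth zero and is invariant. Averaging does not increase depths. It does not change the leading terms $\langle X_i,H_\alpha\rangle\equiv a_\alpha$, because these are invariant. Thus the characters remain generic; the second genericity condition is automatic by \cite[Lemma~8.1]{Yu}.

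Now $\kappa_+$ is $N$-invariant and has finite image. The abelianization of $\mathrm{Sp}(V_i)\ltimes V_i^\sharp$ is a $p$-group, since $p$ is odd. Therefore both the dimension of $\kappa_+$ and the order of its determinant are powers of $p$. As $p\nmid[NK:K]$, the representation $\kappa_+$ extends by \cite[Corollary~8.16]{Isa}. The same result applies to $\delta$.
\end{proof}

An extension of $\epsilon$ in a different setting is constructed in \cite[Section~2]{AFMO}. We only need its restriction to the torus.

\begin{lemma}
\label{sign}
The character $\epsilon|_{S(F)}$ extends to $N$.
\end{lemma}
\begin{proof}
By \eqref{eps} and Lemma~\ref{transfer}, it suffices to extend $\sgn_O$ to $N_O$ for $O\in J$. Let $\alpha\in O$ lie in $R_{i+1}\setminus R_i$. For $t\in\ord_x(\alpha)$, let $V_\alpha$ be the graded piece of degree $t$ of
\[\mathfrak g_\alpha(F_\alpha)\simeq\Bigl(\bigoplus_{\beta\in\Gamma\alpha}\mathfrak g_\beta\Bigr)^\Gamma.\]
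It is a line over $k_\alpha$. The stabilizer $N'\subset N_O$ of $\Gamma\alpha$ acts on it semilinearly, and $S(F)$ acts through $\alpha$. If $\alpha$ is asymmetric, the character $\mu_\alpha=\sgn_{\mathbb F_p}\circ\det_{\mathbb F_p}(\,\cdot\mid V_\alpha)$ of $N'$ extends $\sgn_O$. This finishes the proof if $\alpha$ is asymmetric and $N'=N_O$.

In all other cases $\ord_x(\alpha)=\ord_x(-\alpha)$, so this set is $e_\alpha^{-1}\mathbb Z$ or $e_\alpha^{-1}(\frac12+\mathbb Z)$. If $\alpha$ is odd, it therefore contains $0$ or $r_i/2$. By the description of $J$, we may always take $t\in\{0,r_i/2\}$. For $v\in\mathfrak g_\alpha$ and $v'\in\mathfrak g_{-\alpha}$, write $[v,v']=b(v,v')H_\alpha$. Use $b$ if $t=0$, and $a_\alpha b$ if $t=r_i/2$. In both cases we obtain perfect pairings
\[b_\alpha\colon V_\alpha\times V_{-\alpha}\to k_\alpha.\]
These are compatible with the actions of $\Gamma$ and $N$, because the leading terms of the $a_\alpha$ are.

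Suppose that $\alpha$ is asymmetric. The trace of $b_\alpha$ to $\mathbb F_p$ is $N'$-invariant, so $\mu_\alpha=\mu_{-\alpha}$. An element of $N_O\setminus N'$ interchanges $V_\alpha$ and $V_{-\alpha}$. Hence $\mu_\alpha$ is $N_O$-invariant, and it extends because $[N_O:N']=2$.

Suppose that $\alpha$ is symmetric, and let $\sigma\in\Gamma$ send $\alpha$ to $-\alpha$. The non-zero function $h(v)=b_\alpha(v,\sigma v)$ satisfies $h(cv)=c\,\sigma(c)h(v)$ for $c\in k_\alpha$. The group $N_O$ acts through the group of semilinear isometries of $(V_\alpha,h)$. The linear isometries form a cyclic normal subgroup, equal to $k_\alpha^1$ or $\{\pm1\}$, and the quotient embeds in the cyclic group $\Aut(k_\alpha)$. So the character of order two of this subgroup is invariant and extends.
\end{proof}

\begin{lemma}
\label{dl}
There is a representation $C$ of $N$ on $H$ such that $C|_{S(F)}=c$ and
\[C(n)\kappa_0(g)C(n)^{-1}=\kappa_0(ngn^{-1})\qquad(n\in N,\ g\in K).\]
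Moreover, $\tr(\kappa_0(n)^{-1}C(n))=0$ for $n\in(N\cap K)\setminus S(F)$.
\end{lemma}
\begin{proof}
Let $\sH$ be the simply connected cover of the derived group of $\sG$, and let $\sT_\sH$ be the preimage of $\sT$. We pull $\varrho$ and $\theta^\circ$ back to $\sH(k)$ and $\sT_\sH(k)$. The group $\sG'(k)$ is generated by $\sT'(k)$ and the image of $\sH(k)$. So $H$ is irreducible under $\varrho(\sH(k))$ and $c(\sT_\ad(k))$ together.

Let $Q\subset\Aut_k(\sH)$ be generated by $\sT_\ad(k)$ and the image of $N$. Each $u\in Q$ comes from an automorphism of $(\sG,\sT,\theta^\circ)$. Hence there is an operator $T_u$ on $H$, unique up to a scalar, with
\begin{equation}
\label{inter}
T_u\varrho(h)T_u^{-1}=\varrho(u(h)),\qquad T_uc(t)T_u^{-1}=c(u(t))\qquad(h\in\sH(k),\ t\in\sT_\ad(k)).
\end{equation}

Fix a $k$-pinning of $\sH$, and let $E$ be the group of pinned $k$-automorphisms. The pinning gives an $E$-invariant generic character, whose eigenspace in $H$ is a line $\ell$. Let $Y$ be the preimage of $Q$ in $\sH(k)\rtimes E$. For $y=h\rtimes e\in Y$, the operator $\varrho(h)^{-1}T_y$ intertwines $\varrho$ with $\varrho\circ e$, so it preserves $\ell$. We normalize $T_y$ so that this operator is the identity on $\ell$. For $y_i=h_i\rtimes e_i$ we have
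\[\varrho(h_1e_1(h_2))^{-1}T_{y_1}T_{y_2}=\bigl(\varrho(h_1)^{-1}T_{y_1}\bigr)\bigl(\varrho(h_2)^{-1}T_{y_2}\bigr).\]
Thus $y\mapsto T_y$ is a homomorphism. For $t\in\sT_\sH(k)$ we have $T_t=\varrho(t)=\theta^\circ(t)c(t)$.

By Lemma~\ref{finite}, $\theta^\circ$ extends to a character $\lambda$ of $Y$. Then $y\mapsto\lambda(y)^{-1}T_y$ agrees with $c$ on $\sT_\sH(k)$, which is the preimage of $\sT_\ad(k)$ in $Y$. Since $\sH_\ad(k)$ is generated by $\sT_\ad(k)$ and the image of $\sH(k)$, the group $Q$ is the product of $\sT_\ad(k)$ and the image of $Y$. By \eqref{inter}, the formula $C(ty)=c(t)\lambda(y)^{-1}T_y$ therefore defines a representation of $Q$, and hence of $N$. The operators $\kappa_0(g)$ are generated by $\varrho(\sH(k))$ and the $\phi_{-1}(s)c(s)$ with $s\in S(F)$. As $\phi_{-1}$ is invariant, the first assertion follows.

For the second, Proposition~\ref{known}(3) allows us to assume that $n\in G^0(F)_{x,0}$, and that its image $\bar n\in\sG(k)$ is non-trivial in the Weyl group. Let $t\in\sT_\ad(k)$ have lift $t'$, and put $u=t'\bar nt'^{-1}\bar n^{-1}\in\sT(k)$. Then
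\[c(t)\,\varrho(\bar n)^{-1}C(n)\,c(t)^{-1}=\varrho(u\bar n)^{-1}c(u)C(n)=\theta^\circ(u)^{-1}\varrho(\bar n)^{-1}C(n).\]
Since $\theta'$ is in general position, $\theta^\circ(u)=\theta'(t')/\theta'(\bar nt'\bar n^{-1})\ne1$ for some $t$. So the trace is zero.
\end{proof}

Let $\wh\kappa_+$, $\wh\delta$ and $\wh\epsilon$ be the extensions given by Lemmas~\ref{weil} and \ref{sign}. We extend $\kappa_0\otimes\kappa_+\otimes\epsilon$ to a representation $\sigma$ of $K\rtimes N$ by
\[\sigma(1\rtimes n)=\wh\epsilon(n)\,\wh\delta(n)^{-1}\,C(n)\otimes\wh\kappa_+(n).\]
For $n\in N\cap K$, the operator $\sigma(n^{-1}\rtimes n)$ is a scalar multiple of $\kappa_0(n)^{-1}C(n)\otimes1$. Hence
\begin{equation}
\label{sigma}
\sigma(s^{-1}\rtimes s)=\theta(s)^{-1}\quad(s\in S(F)),\qquad\tr\sigma(n^{-1}\rtimes n)=0\quad(n\in(N\cap K)\setminus S(F)).
\end{equation}

\section{Key lemma}
\label{seckey}
If $L$ is a group containing $N$, then $(g,n)\mapsto gn^{-1}\rtimes n$ is an isomorphism $L\times N\to L\rtimes N$. We use it to regard
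\[I_\sigma=\Ind_{K\rtimes N}^{NK\rtimes N}\sigma\]
as a representation of $NK\times N$. The following is a variant of \cite[Lemma~8.2]{Oha}. It does not require $NK/K$ to be abelian, nor any knowledge of the decomposition of $I_\sigma$.

\begin{lemma}
\label{key}
For every $\rho\in\Irr(N,\theta)$,
\[\frac{\dim\Hom_N(\rho^\vee,I_\sigma)}{\dim\rho}=\frac{[NK:K]\dim\sigma}{[N:S(F)]}.\]
\end{lemma}
\begin{proof}
The space $I_\sigma$ is the direct sum of the translates $(g\rtimes1)\sigma$, for $g\in NK/K$. The element $n^{-1}\rtimes n$ commutes with each $g\rtimes1$. If $n\notin K$, it moves every translate, so its trace is zero. If $n\in K$, it acts on every translate as $\sigma(n^{-1}\rtimes n)$. By \eqref{sigma}, the group $S(F)$ acts on $I_\sigma$ by $\theta^{-1}$, and all other elements of $N$ have trace zero. Thus $\rho\otimes I_\sigma$ is a multiple of the regular representation of $N/S(F)$, and we take invariants.
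\end{proof}

We put
\[\Pi_j=\ind_{K\rtimes N}^{\wt G(F)\rtimes N}\sigma,\qquad\wt\pi_{j,\rho}=\Hom_N(\rho^\vee,\Pi_j)\quad(\rho\in\Irr(N,\theta)).\]
As a representation of $\wt G(F)$, the space $\Pi_j$ is $\Ind_{G(F)}^{\wt G(F)}\pi_j$. Similarly, $\sigma$ extends $\pi_j$ to $G(F)\rtimes N$, so that $N_G=N\cap G(F)$ acts on $\pi_j$ through the elements $n^{-1}\rtimes n$. For $\rho_1\in\Irr(N_G,\theta)$ we put $\pi_{j,\rho_1}=\Hom_{N_G}(\rho_1^\vee,\pi_j)$.

\begin{proposition}
\label{param}
The map $\rho\mapsto\wt\pi_{j,\rho}$ is a bijection from $\Irr(N,\theta)$ to the set of irreducible constituents of $\Pi_j$. The map $\rho_1\mapsto\pi_{j,\rho_1}$ is an $N$-equivariant bijection from $\Irr(N_G,\theta)$ to the set of irreducible constituents of $\pi_j$, and $\pi_{j,\rho_1}$ occurs $\dim\rho_1$ times. Moreover,
\[\dim\Hom_{G(F)}(\pi_{j,\rho_1},\wt\pi_{j,\rho})=\dim\Hom_{N_G}(\rho_1,\rho).\]
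\end{proposition}
\begin{proof}
The representation $\Pi_j$ of $\wt G(F)$ is semisimple, because $\pi_j$ is. By Mackey's formula and Proposition~\ref{known},
\[\dim\End_{\wt G(F)}(\Pi_j)=\sum_{g\in\wt G(F)/G(F)}\dim\Hom_{G(F)}(\pi_j,{}^g\pi_j)=[N:N_G]\,[N_G:S(F)].\]
This number is $\sum_\rho(\dim\rho)^2$. On the other hand, $\Pi_j=\bigoplus_\rho\wt\pi_{j,\rho}\otimes\rho^\vee$. Here $\wt\pi_{j,\rho}$ is compactly induced from $\Hom_N(\rho^\vee,I_\sigma)$, which is non-zero by Lemma~\ref{key}. Comparing the dimensions of the endomorphism algebras, we see that the $\wt\pi_{j,\rho}$ are irreducible and pairwise non-isomorphic.

The same argument applies to $G(F)$ and $N_G$. The action of $1\rtimes n$ on $\pi_j$ gives the equivariance. Finally, $\Ind_{G(F)}^{\wt G(F)}\pi_{j,\rho_1}=\Hom_{N_G}(\rho_1^\vee,\Pi_j)$, and the last formula follows from Frobenius reciprocity.
\end{proof}

\section{The centralizer of the parameter}
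\label{secdual}
We apply Section~\ref{sectits} to the pinned group $\wh{G/Z}$, with $\mathfrak A=A\times W_F$. Its coroots are the elements of $R$, which we use to index the basis of $\Lambda$.

The restriction of ${}^Lj$ to $W_F$ is $v\mapsto r(v)\,n(\omega(v)\rtimes v)$, where $r$ is the cochain of \cite[2.4, 2.5]{LS}. This cochain is defined by a formula that makes sense for any Galois lattice containing $R$ and is functorial in that lattice. In each such lattice its coboundary is the cocycle \eqref{LS}. We apply the formula to the cocharacter lattice of $D$ and obtain a homomorphism
\[m\colon W_F\to\mathcal V\]
lifting $v\mapsto\omega(v)\rtimes v$, such that ${}^Lj|_{W_F}$ is the image of $\nu\circ m$ in ${}^LG$. The same formula shows that $W_\alpha$ acts on $e_\alpha$ by $\chi_\alpha$. (With the opposite normalization of the embedding it acts by $\chi_\alpha^{-1}$, which changes nothing below.) In particular, the span of the $e_\beta$ with $\beta\in\Gamma\alpha$ is $\Ind_{W_\alpha}^{W_F}\chi_\alpha$.

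\begin{lemma}
\label{lift}
Let $w\in\Omega\rtimes A$ commute with all $\omega(\sigma)\rtimes\sigma$ and fix $\theta|_{S(F)_{0+}}$. Then $w$ has a lift to $\mathcal V$ that commutes with $m$.
\end{lemma}
\begin{proof}
We have $\chi_{w\alpha}=\chi_\alpha$. So $m$ and its conjugate by $[w]$ are monomial representations with the same permutations and the same inducing characters. They are therefore conjugate by a diagonal matrix $d$. Since both are symplectic, $d_\alpha d_{-\alpha}$ is constant on each orbit. Rescaling $d$ on each orbit, we may assume that $d\in D$.
\end{proof}

Let $Y$ be the centralizer of $m$ in the preimage of $\wt\Omega$ in $\mathcal V$. By Lemma~\ref{lift}, it is an extension of $\wt\Omega$ by $D^\Gamma$. Put $X=\Cent(\varphi_S,\wh S\rtimes\wt\Omega)^+$, an extension of $\wt\Omega$ by $\wh S^+$.

\begin{lemma}
\label{cent}
There is an exact sequence $1\to\wh S^+\to\wt S_\varphi^+\to\wt\Omega\to1$, and $(s\rtimes w,y)\mapsto s\,\nu(y)$ is a homomorphism $X\times_{\wt\Omega}Y\to\wt S_\varphi^+$.
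\end{lemma}
\begin{proof}
An element of $\wt S_\varphi$ normalizes $\wh T$, since $\wh T$ is determined by $\varphi$. Its image $w$ in $\Omega\rtimes A$ commutes with all $\omega(\sigma)\rtimes\sigma$. The $\chi$-data are tame, so $\varphi$ and $\varphi_S$ agree on $P_F$. Hence $w$ fixes $\varphi_S|_{P_F}$, and therefore $\theta|_{S(F)_{0+}}$ by \cite[Theorem~7.10]{Yu09}. Let $y$ be a lift of $w$ as in Lemma~\ref{lift}. Since $\nu(y)$ commutes with ${}^Lj(W_F)$, an element $s\,\nu(y)$ with $s\in\wh S$ centralizes $\varphi$ if and only if $s\rtimes w$ centralizes $\varphi_S$. Such an $s$ exists if and only if $w$ fixes $\theta$. Both assertions follow.
\end{proof}

\begin{proposition}
\label{dual}
Let $\eta$ be a character of $\pi_0(\wh S^+)$, and denote stabilizers of $\eta$ by a subscript. Then $(\wt S^+_{\varphi,\eta})^\eta\simeq(X_\eta)^\eta$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{baer} and \ref{cent}, it suffices to extend $\eta\circ\nu$ from $D^\Gamma=\prod_OD_O^\Gamma$ to the preimage of $\wt\Omega_\eta$ in $Y$. If $O$ is asymmetric, then $D_O^\Gamma\simeq\CC^\times$ is connected, and $\eta\circ\nu$ is trivial on it. If $O\ni\alpha$ is symmetric, then $D_O^\Gamma=\{\pm1\}$. The stabilizer of $O$ in $\wt\Omega_\eta$ acts on the $\Gamma$-set $O=\Gamma\alpha$ through a subgroup $B$ of $\Aut(F_\alpha/F)$. Its preimage in $Y$ acts on $\Lambda_O$ through an extension $L$ of $B$ by $\{\pm1\}$, consisting of monomial maps that commute with $W_F$. By Lemma~\ref{transfer}, it is enough to find a character of $L$ that is non-trivial on $-1$.

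Suppose that $\chi_\alpha$ is unramified. Then it extends to an unramified character $\chi$ of the Weil group $W'$ of $F_\alpha^B$. The operators $(L_gf)(v)=\chi(g)f(g^{-1}v)$, for $g\in W'$, define an action of $B=W'/W_\alpha$ on $\Lambda_O=\Ind_{W_\alpha}^{W_F}\chi_\alpha$ by monomial maps that commute with $W_F$. Each element of $L$ is uniquely of the form $cL_g$ with $c\in\CC^\times$ and $g\in B$. The scalar $c$ is the required character.

Otherwise $\alpha$ is odd, by \eqref{chi}. The group $B$ fixes the leading term of $a_\alpha$, whereas an inertial automorphism of order two would change its sign. So a Sylow $2$-subgroup of $B$ embeds in $\Aut(k_\alpha)$ and is cyclic. The class of $L$ in $H^2(B,\CC^\times)$ is killed by $2$ and vanishes on this subgroup. Hence it is zero.
\end{proof}

\section{Comparison}
\label{seccomp}
We restore the index $j$. Thus $N_j\subset\wt G_z(F)$ is the stabilizer of $(jS,\theta\circ j^{-1})$, and $N_0\subset\wt G(F)$ is this group for $j_0$. The embedding $j_0$ identifies $N_{\wt G}(j_0S)/j_0S$ with $\Omega\rtimes A$, and $N_0$ maps into $\wt\Omega$ with kernel $S(F)$.

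\begin{lemma}
\label{base}
The map $N_0\to\wt\Omega$ is surjective, and $\theta$ extends to a character $\wh\theta$ of $N_0$. We can choose $\wh\theta$ so that $\wt\pi_{j_0,\wh\theta}$ is the unique member of $\Pi_\varphi(\wt G)$ with a non-zero $A$-invariant Whittaker functional.
\end{lemma}
\begin{proof}
Let $w\in\wt\Omega$ have image $a\in A$. The embedding $j=a\circ j_0\circ w^{-1}$ is admissible, and $\pi_j\simeq{}^a\pi_{j_0}$ is $\psi$-generic. By (Gen), $j=\Ad(h)\circ j_0$ for some $h\in G(F)$. Then $h^{-1}a\in N_0$ lifts $w$.

For any admissible $j\colon S\to G$, Mackey's formula gives
\[\Hom_{U(F)\rtimes A}(\Pi_j,\psi\boxtimes1)=\Hom_{U(F)}(\pi_j,\psi).\]
By (Gen), this space is a line for $j=j_0$ and is zero for the other classes. Hence a non-zero functional on $\Pi_{j_0}$ in this line transforms under $N_0$ by a character. We take $\wh\theta$ to be the inverse of that character.
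\end{proof}

\begin{proposition}
\label{compare}
Let $j,j'\colon S\to G_z$ be admissible, and let $a\in A$.
\begin{enumerate}
\item The pairs attached to $j$ and $j'$ are conjugate by an element of $\wt G_z(F)$ above $a$ if and only if $\eta_{j'}=w\eta_j$ for some $w\in\wt\Omega$ above $a$.
\item Put $\eta=\eta_j$. Then $N_j/S(F)=\wt\Omega_\eta$, and $N_j^\theta\simeq(\wt S^+_{\varphi,\eta})^\eta$ as extensions of $\wt\Omega_\eta$ by $\CC^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $j=\Ad(g)\circ j_0$ and $j'=\Ad(g')\circ j_0$. By Lemma~\ref{base}, an element of $\wt G_z(F)$ that carries the first pair to the second has the form $g'j_0(s)ng^{-1}$. Here $s\in S(\overline F)$, and $n\in N_0$ lies above some $w\in\wt\Omega$. Conversely, an element of this form belongs to $\wt G_z(F)$ if and only if
\[s\cdot w(y_j(e))\cdot e(s)^{-1}=y_{j'}(e)\qquad\text{for all }e,\]
and it then carries the first pair to the second. Such an $s$ exists if and only if $w[y_j]=[y_{j'}]$. This proves (1).

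For $j=j'$ and $g=g'$, the equation says that $s\rtimes w$ lies in $(S\rtimes\wt\Omega_\eta)_{y_j}(F)$. So $N_j/S(F)=\wt\Omega_\eta$, and we obtain a homomorphism
\[(S\rtimes\wt\Omega_\eta)_{y_j}(F)\times_{\wt\Omega}N_0\longrightarrow N_j,\qquad(s\rtimes w,n)\mapsto g\,j_0(s)\,n\,g^{-1}.\]
Lemmas~\ref{baer} and \ref{base}, Proposition~\ref{tori} and Proposition~\ref{dual} now give, in this order,
\[N_j^\theta\simeq\bigl((S\rtimes\wt\Omega_\eta)_{y_j}(F)\bigr)^\theta\simeq(X_\eta)^\eta\simeq(\wt S^+_{\varphi,\eta})^\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cent}, the image of $\wt\Omega$ in $A$ is $A^{[\varphi]}$. Moreover, $\pi_0(\wt S_\varphi^{+,[z]})$ is an extension by $\pi_0(\wh S^+)$ of the preimage $\wt\Omega^{[z]}$ of $A^{[z]}$ in $\wt\Omega$. Choose admissible embeddings $j$ whose characters $\eta_j$ represent the $\wt\Omega^{[z]}$-orbits of characters extending $[z]$. By Propositions~\ref{known} and \ref{compare}(1), the packet $\Pi_\varphi(\wt G_z)$ is the disjoint union of the sets of constituents of these $\Pi_j$. For each such $j$, fix an isomorphism as in Proposition~\ref{compare}(2), and write $\tau\mapsto\tau^*$ for the resulting bijections of representations.

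By Clifford theory, each $\rho\in\Irr(\pi_0(\wt S_\varphi^{+,[z]}),[z])$ is induced from some $\tau\in\Irr(\wt S^+_{\varphi,\eta_j},\eta_j)$, for a unique chosen $j$ and a unique $\tau$. We set $\wt\pi_\rho=\wt\pi_{j,\tau^*}$. By Proposition~\ref{param}, this defines the second bijection.

Suppose that $\rho_0\in\Irr(\pi_0(S_\varphi^+),[z])$ contains one of the chosen $\eta_j$. Then it is induced from a unique $\tau_0\in\Irr(S^+_{\varphi,\eta_j},\eta_j)$, and we set $\pi_{\rho_0}=\pi_{j,\tau_0^*}$. If $a\rho_0$ also contains $\eta_j$, where $a\in A^{[z],[\varphi]}$, then $a$ lifts to $\wt\Omega_{\eta_j}$. The equivariance in Proposition~\ref{param} then gives $\pi_{a\rho_0}\simeq{}^a\pi_{\rho_0}$. So our definition extends uniquely to an $A^{[z],[\varphi]}$-equivariant map on all $\rho_0$. Propositions~\ref{known}, \ref{param} and \ref{compare}(1) show that it is a bijection satisfying (1).

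To prove (2), we may assume by equivariance that $\rho_0$ contains a chosen $\eta_j$. If $\rho$ does not contain $\eta_j$, both sides vanish. Otherwise, passing to $\eta_j$-isotypic parts and using Proposition~\ref{param}, we obtain
\[\dim\Hom(\rho_0,\rho)=\dim\Hom(\tau_0,\tau)=\dim\Hom(\tau_0^*,\tau^*)=\dim\Hom(\pi_{\rho_0},\wt\pi_\rho).\]

For $z=1$ and $j=j_0$ we have $\eta_j=1$. After twisting the chosen isomorphism by a character of $\wt\Omega$, we may assume that $1^*=\wh\theta$. Then (3) follows from Lemma~\ref{base}.

Finally, put $\Omega_\theta=\wt\Omega\cap\Omega$. By \cite[Theorem~9.2 and Section~10]{Oha}, a constituent of $\pi_j$ that occurs $m$ times has formal degree
\[m\,[\Omega_\theta:\Omega_{\theta,\eta_j}]\,\frac{\abs{\gamma(0,\Ad\circ\varphi)}}{\abs{\pi_0(S_\varphi^\natural)}}.\]
For $\pi_{\rho_0}$ we have $m=\dim\tau_0$, so $m\,[\Omega_\theta:\Omega_{\theta,\eta_j}]=\dim\rho_0$. By (2), the constituents of $\wt\pi_\rho|_{G_z(F)}$ that lie in $\Pi_\varphi(G_z)$ therefore have total formal degree
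\[\dim\rho\cdot\frac{\abs{\gamma(0,\Ad\circ\varphi)}}{\abs{\pi_0(S_\varphi^\natural)}}.\]
By Proposition~\ref{compare}(1), an element of $A^{[z]}$ keeps such a constituent in $\Pi_\varphi(G_z)$ if and only if it lies in $A^{[\varphi]}$. So the sum over all constituents is $[A^{[z]}:A^{[z],[\varphi]}]$ times this number. Dividing by $\abs{A^{[z]}}$ gives (4).
\end{proof}

\end{document}
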